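\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{^{\mathrm{T}}}
\DeclareMathOperator{\Aut}{Aut}

\title{Vertex-minors in prescribed positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graph $G$ there is a graph, larger by only a constant factor, in which each vertex-minor of $G$ occurs on every vertex set of the appropriate size. The same is true for minors of binary matroids. We also determine, for every graph $H$ with $k$ vertices, the least order of a graph that contains $H$ as a vertex-minor in every position and with every labeling: it is $\Theta(k+\log(k!/|\Aut H|))$. In particular, the largest $k$ for which some graph of order $n$ is $k$-pairable is $\Theta(n/\log n)$, whereas earlier constructions reached order $\sqrt n$. Up to a factor $O(\log\log n)$, this solves the one-qubit case of a problem of Bravyi, Sharma, Szegedy and de Wolf on generating EPR pairs.

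\bigskip\noindent\textbf{Keywords:} binary matroid, graph state, isotropic matroid, local equivalence, pairable graph, vertex-minor
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, with adjacency matrix $A(G)$ over $\F=GF(2)$. \emph{Local complementation} at a vertex replaces the subgraph induced on its neighbors by the complementary graph. Graphs related by a sequence of local complementations are \emph{locally equivalent}, and a \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$. Vertices keep their names throughout, so a vertex-minor occupies a definite subset of $V(G)$. If $\theta$ is an injection defined on $V(H)$, then $\theta(H)$ denotes the copy of $H$ obtained by renaming its vertices. Logarithms have base $2$, and the constants implicit in $O$, $\Omega$ and $\Theta$ are absolute.

The \emph{isotropic matroid} of $G$ is the binary matroid represented by
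\[
IAS(G)=\begin{pmatrix}\mathrm{Id}&A(G)&A(G)+\mathrm{Id}\end{pmatrix}.
\]
It was introduced by Traldi~\cite{T}, and Brijder and Traldi~\cite{BT} showed how it displays the neighborhoods, stable sets and vertex-minors of all graphs locally equivalent to $G$. Each vertex contributes three elements. To pass to a vertex-minor, one contracts one element and deletes the other two at each discarded vertex. Thus a graph of order $n$ has at most $3^{n-k}$ vertex-minors on a given set of $k$ vertices, up to local equivalence.

Our purpose is to show that this count is essentially the only obstacle to containing a given graph everywhere. The first result says that prescribing the position of a minor costs only a constant factor.

\begin{theorem}\label{everywhere}
There is a constant $C$ with the following property. Let $G$ be a graph of order $m\geq1$, and let $n\geq Cm$. Then there is a graph $G^+$ of order $n$ such that whenever $Y\subseteq V(G)$ and $X\subseteq V(G^+)$ have the same size, some bijection $Y\to X$ carries every vertex-minor of $G$ on $Y$ to a vertex-minor of $G^+$.

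The same statement holds for binary matroids and their minors, with ground sets in place of vertex sets.
\end{theorem}

One may wish to prescribe the bijection too.

\begin{definition}
A graph $G$ is a \emph{host} for $H$ if $|V(G)|\geq|V(H)|$ and $\theta(H)$ is a vertex-minor of $G$ for every injection $\theta:V(H)\to V(G)$. A host for the perfect matching with $k$ edges is called \emph{$k$-pairable}.
\end{definition}

\begin{theorem}\label{hosts}
There is a constant $C$ with the following property. Let $H$ be a graph of order $k\geq1$, and put
\[
\mu(H)=k+\log\frac{k!}{|\Aut H|}.
\]
Then every host for $H$ has at least $\mu(H)/4$ vertices, and $H$ has a host of every order $n\geq C\mu(H)$.
\end{theorem}

A perfect matching with $k$ edges has $(2k)!/(2^kk!)$ labelings, so we have the following consequence.

\begin{corollary}\label{pairable}
The largest $k$ for which there is a $k$-pairable graph of order $n$ is $\Theta(n/\log n)$.
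\end{corollary}

In fact, one graph of this size can serve for all sparse graphs at once.

\begin{theorem}\label{sparse}
There is a constant $C$ such that for $k\geq2$ and $n\geq Ck\log k$, some graph of order $n$ is a host for every graph with at most $k$ vertices and at most $k$ edges.
\end{theorem}

All of these results come from a linking theorem for binary matroids, proven in Section~\ref{sec:linking}. The idea is to move a graph to a set $X$ through a network of switches, each set by deleting or contracting an element. The difficulty is that $X$ may consist of the switches themselves. After the preliminaries of Sections~\ref{sec:minors} and~\ref{sec:networks}, we meet this difficulty in two steps. In Section~\ref{sec:interpolation} we build a network that reaches every small subset of an $n$-element set, although it has far fewer than $n$ switches. In Section~\ref{sec:simulation} we show that the same $n$ elements can simulate these switches, even when some of the elements are unavailable. Theorems~\ref{hosts} and~\ref{sparse} are deduced in Sections~\ref{sec:twins} and~\ref{sec:sparse}.

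\subsection{Remarks about earlier work}

(i) Bravyi, Sharma, Szegedy and de Wolf~\cite{BSSW} call an $n$-party quantum state $k$-pairable if any $k$ disjoint pairs of parties can obtain EPR pairs from it by local operations and classical communication. They asked how large $k$ can be. With a bounded number of qubits per party they proved $k=O(n\log\log n/\log n)$, and with several qubits per party they came within a polylogarithmic factor of this bound. With one qubit per party they obtained $k=\Omega(\log n)$.

The graph state of a $k$-pairable graph is a $k$-pairable state with one qubit per party. Claudet, Mhalla and Perdrix~\cite{CMP} used this fact to obtain a polynomial lower bound, and Cautr\`es et al.~\cite{Cau} improved it to $\Omega(\sqrt n)$. To our knowledge that was the best order of magnitude known. Corollary~\ref{pairable} gives $\Omega(n/\log n)$. This is optimal for vertex-minors. We do not close the remaining gap of $O(\log\log n)$ for arbitrary quantum protocols.

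(ii) The graphs of~\cite{Cau} are hosts for \emph{all} graphs on $k$ vertices, a requirement that forces quadratic order. Ascoli et al.~\cite{A} showed that random graphs of quadratic order have the same property; see also Chao and Xu~\cite{CX}. A uniformly random graph cannot do better for matchings, because its edgeless vertex-minors have order $O(\sqrt n)$ with high probability~\cite{A}. Sparse graphs do not help either, because every graph locally equivalent to a $k$-pairable graph has minimum degree $\Omega(k)$~\cite{CMP}.

(iii) Several of our tools come from coding theory. The squares of Section~\ref{sec:interpolation} form a left-right Cayley complex, of the kind used for locally testable and quantum codes in~\cite{D,PK}. The matrix defined on them is the parity check matrix of an expander code~\cite{SS}. The codes in Lemma~\ref{simulation} are of the kind developed for multiplicative secret sharing in~\cite{CC,CCCX}. The construction involves random choices, and its constants are very large.

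\section{Minors of subspaces and isotropic systems}\label{sec:minors}

Orthogonal complements are taken with respect to the dot product. Let $Z$ be a subspace of $\F^E$, and let $X,B,B'$ partition $E$. We write $Z[X;B]$ for the space of restrictions to $X$ of those vectors of $Z$ that are supported in $X\cup B$. If $Z$ is the cycle space of a binary matroid $M$, then $Z[X;B]$ is the cycle space of $(M/B)-B'$. Deletion and contraction are dual operations, so
\begin{equation}\label{duality}
Z[X;B]^\perp=Z^\perp[X;B'].
\end{equation}

For graphs we use the alternating form
\[
\langle(x,z),(\tilde x,\tilde z)\rangle=x\cdot\tilde z+\tilde x\cdot z
\]
on $\F^V\times\F^V$. A subspace is \emph{isotropic} if the form vanishes on it. An isotropic subspace has dimension at most $|V|$, and is contained in one of dimension exactly $|V|$; the latter is an \emph{isotropic system}~\cite{B1}. A \emph{relabeling} applies an invertible linear map of $\F^2$ to each pair $(x_v,z_v)$.

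A graph $G$ has the isotropic system
\[
L(G)=\{(x,A(G)x)\mid x\in\F^{V(G)}\}.
\]
Let the values $(0,1)$, $(1,0)$ and $(1,1)$ of $(x_v,z_v)$ select the three columns of $IAS(G)$ at $v$, in order. Then $L(G)$ consists of the cycles of the isotropic matroid that use at most one element at each vertex.

Suppose $X\subseteq V$, and $T$ assigns a nonzero vector $T_v\in\F^2$ to each $v\in V\setminus X$. For an isotropic system $L$, let $L/T$ consist of the restrictions to $X$ of those $(x,z)\in L$ with $(x_v,z_v)\in\{0,T_v\}$ for all $v\notin X$. The coordinates outside $X$ contribute nothing to the form on such vectors, so $L/T$ is isotropic.

\begin{theorem}[Bouchet~\cite{B2}]\label{bouchet}
Every isotropic system is a relabeling of $L(G)$ for some graph $G$. A graph $H$ on $X\subseteq V(G)$ is a vertex-minor of $G$ if and only if $L(H)$ is a relabeling of $L(G)/T$ for some $T$.
\end{theorem}

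We use this theorem in the following form.

\begin{corollary}\label{witness}
For every isotropic subspace $L$ of $\F^V\times\F^V$ there is a graph $G$ on $V$ with the following property. Let $X,B,B'$ partition $V$, and let $H$ be a graph on $X$. Suppose every vector of $L(H)$ is the restriction of some $(u,u')\in L$, with $u$ supported in $X\cup B$ and $u'$ supported in $X\cup B'$. Then $H$ is a vertex-minor of $G$.
\end{corollary}

\begin{proof}
Extend $L$ to an isotropic system $L^+$, and choose $G$ so that $L^+$ is a relabeling of $L(G)$. Let $T$ be $(1,0)$ on $B$ and $(0,1)$ on $B'$. The isotropic subspace $L^+/T$ contains $L(H)$, which has dimension $|X|$, so the two are equal. Relabeling commutes with taking minors, provided $T$ is relabeled too. Hence Theorem~\ref{bouchet} applies.
\end{proof}

\section{Networks}\label{sec:networks}

\begin{definition}
A \emph{network} with inputs $I$, outputs $O$ and switches $R$ is a subspace $N$ of $\F^I\times\F^O\times\F^R$, the three index sets being regarded as disjoint. It \emph{performs} an $O\times I$ matrix $U$ if there is a set $J\subseteq R$ with
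\[
N[I\cup O;J]=\{(x,Ux)\mid x\in\F^I\}.
\]
The \emph{cost} of a family of $O\times I$ matrices is the least number of switches in a network that performs all of them.
\end{definition}

By~\eqref{duality}, such a set $J$ also satisfies
\begin{equation}\label{transpose}
N^\perp[I\cup O;R\setminus J]=\{(U\tr y,y)\mid y\in\F^O\}.
\end{equation}

\begin{lemma}\label{rules}
\begin{enumerate}
\item A single matrix has cost $0$. The family of both $1\times1$ matrices has cost at most $2$.
\item Let $U_1$ and $U_2$ range over families of costs $s_1$ and $s_2$. The family of products $U_1U_2$, if defined, has cost at most $s_1+s_2$. The same holds for sums and for block diagonal sums.
\item Transposing all members of a family does not increase its cost. Neither does inverting all members, if they are invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
A single matrix is performed by its graph. The network
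\[
\{(x,y,(y,x+y))\mid x,y\in\F\}
\]
gives $y=0$ or $y=x$, according to which switch is excluded from $J$.

For block diagonal sums, take the direct sum of two networks. For products, also require the outputs of one network to equal the inputs of the other, and then forget those coordinates. A sum is obtained from a block diagonal sum by multiplying on both sides by fixed matrices. Transposes are supplied by~\eqref{transpose}, and inverses by exchanging inputs with outputs.
\end{proof}

In particular, two matrices whose difference has rank one form a family of cost at most $2$. Adding zero rows and columns in fixed positions, or removing fixed rows and columns, costs nothing.

If $Y\subseteq I$ and $Y'\subseteq O$, the \emph{matrix of a bijection} $\theta:Y\to Y'$ is the $O\times I$ matrix whose nonzero entries are in the positions $(\theta(i),i)$. We identify bijections with their matrices.

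We need two classical results. First, if $s$ is a power of two, there is a sequence of $O(s\log s)$ transpositions of $s$ points such that every permutation is the product of a subsequence~\cite{W}. Second, for every $s$ there is a \emph{superconcentrator} with $O(s)$ arcs~\cite{P}. This is an acyclic digraph with $s$ input sources and $s$ output sinks, in which any set of inputs can be joined to any equally large set of outputs by vertex-disjoint paths.

\begin{lemma}\label{routing}
Let $I$ and $O$ have size at most $s$, where $s\geq2$.
\begin{enumerate}
\item The family of $O\times I$ matrices with at most three nonzero entries in each row has cost $O(s\log s)$.
\item There is a family of cost $O(s)$ that contains a bijection $Y\to Y'$ for all $Y\subseteq I$ and $Y'\subseteq O$ with $|Y|=|Y'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $I=O=\{1,\ldots,s\}$, with $s$ a power of two. A transposition differs from the identity by a matrix of rank one, so the family of all permutations has cost $O(s\log s)$. Diagonal matrices have cost at most $2s$. Hence the family of all bijections between subsets has cost $O(s\log s)$.

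Suppose $U$ has at most one nonzero entry in each row. After permuting rows, the nonzero columns of $U$ are the indicator vectors of disjoint intervals. Let $U_1$ mark the first row of each interval, and let $U_2$ mark the row just after it, if there is one. Both are bijections between subsets. The permuted matrix is the product of the lower triangular matrix of ones with $U_1+U_2$. Thus these matrices $U$ have cost $O(s\log s)$, and adding three of them proves part 1.

For part 2, give each vertex of a superconcentrator a value, initially zero except at the inputs. Process the arcs in a topological order of their tails, with the option of adding the value at the tail to the value at the head. Each option costs at most $2$. Using just the arcs of disjoint paths from $Y$ to $Y'$ produces a bijection $Y\to Y'$.
\end{proof}

\section{Interpolation on prescribed sets}\label{sec:interpolation}

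Lemma~\ref{routing} sends $k$ inputs to any $k$ of $n$ outputs at a cost proportional to $n$. We need the constant of proportionality to be arbitrarily small. This can be achieved if a few other outputs are allowed to be nonzero.

\begin{proposition}\label{interpolation}
For every $\varepsilon>0$ there is a constant $c$ with the following property. Let $|I|=k\geq1$ and $|V|=n\geq ck$. Then there is a subspace $P\subseteq\F^V$ of dimension at most $\varepsilon n$, and for each $k$-subset $X\subseteq V$ there are a bijection $\iota_X:I\to X$ and two $V\times I$ matrices $W_X,W'_X$ with columns in $P$, such that:
\begin{enumerate}
\item In each of $W_X$ and $W'_X$, the rows indexed by $X$ form the matrix of $\iota_X$.
\item No element of $V\setminus X$ indexes a nonzero row in both matrices, and at most $\varepsilon n$ elements index a nonzero row in either.
\item The family of all the matrices $W_X$ has cost at most $\varepsilon n$.
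\end{enumerate}
\end{proposition}

The rest of this section is the proof. We choose $d$ large in terms of $\varepsilon$, with $d-1$ a prime congruent to $1$ modulo $4$, and then choose $c$ large in terms of $d$ and $\varepsilon$. Put
\[
\tau=\lfloor3\sqrt d\rfloor\qquad\text{and}\qquad w=\lceil d^{9/10}\rceil .
\]

\subsection{A complex of squares}

For each sufficiently large prime $q\equiv1\pmod4$, Lubotzky, Phillips and Sarnak~\cite{LPS} construct a group $\Gamma$ of order $q(q^2-1)$ or $q(q^2-1)/2$, with a generating set $\Sigma=\Sigma^{-1}$ of size $d$. Every eigenvalue of its Cayley graph, other than $\pm d$, has absolute value at most $2\sqrt{d-1}$. The ratio of consecutive primes congruent to $1$ modulo $4$ tends to $1$. As $n$ is large, we may therefore choose $\Gamma$ with
\[
n\leq d^2|\Gamma|\leq3n.
\]
For $S,S'\subseteq\Gamma$, expansion in eigenvectors gives
\begin{equation}\label{mixing}
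|\{(g,b)\in S\times\Sigma\mid gb\in S'\}|
\leq\frac{2d|S||S'|}{|\Gamma|}+2\sqrt{d|S||S'|}.
\end{equation}
The factor $2$ in the first term allows for a bipartite Cayley graph. By inversion, the same bound holds with $bg$ in place of $gb$.

The \emph{corners} of the complex are the triples $(g,i,j)\in\Gamma\times\{0,1\}^2$. For $a,b\in\Sigma$, the \emph{horizontal side} $\mathsf h(g,a,j)$ joins $(g,0,j)$ to $(ag,1,j)$, and the \emph{vertical side} $\mathsf v(g,b,i)$ joins $(g,i,0)$ to $(gb,i,1)$. A \emph{square} is a triple $(g,a,b)\in\Gamma\times\Sigma^2$. Its sides are
\[
\mathsf h(g,a,0),\quad\mathsf h(gb,a,1),\quad
\mathsf v(g,b,0),\quad\mathsf v(ag,b,1).
\]
Each side belongs to $d$ squares, and each corner lies on $d$ sides of each kind. The two ends of a vertical side of a square lie on the two horizontal sides of that square, one on each.

Call a set of squares \emph{small} if it has at most $|\Gamma|/(2\sqrt d)$ members.

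\begin{lemma}\label{light}
If $X$ is a nonempty small set of squares, then some horizontal side belongs to at least one and at most $\tau$ members of $X$. The same is true for vertical sides.
\end{lemma}

\begin{proof}
Fix a value of $a$ that occurs in $X$. Regard each $(g,a,b)\in X$ as an edge joining $\mathsf h(g,a,0)$ to $\mathsf h(gb,a,1)$. These edges have $s\leq|\Gamma|/\sqrt d$ ends in all. By~\eqref{mixing}, their number is at most
\[
\frac{ds^2}{2|\Gamma|}+s\sqrt d\leq\tfrac32s\sqrt d.
\]
So one of the ends has degree at most $3\sqrt d$. Squares with other values of $a$ do not have this side. For vertical sides, fix $b$ instead.
\end{proof}

\subsection{A matrix whose rows can be selected cheaply}

\begin{lemma}\label{inner}
For large $d$ there is a $d\times w$ matrix $M_0$, with at most three nonzero entries in each row, in which any $\tau$ rows are linearly independent.
\end{lemma}

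\begin{proof}
Let each row be a sum of three unit vectors, all chosen uniformly and independently. If $s\leq\tau$ given rows sum to zero, then at least $3s/2$ of their $3s$ choices repeat an earlier one. Hence the probability of any such dependence is at most
\[
\sum_{s=1}^{\tau}\left(\frac{ed}{s}\right)^s2^{3s}\left(\frac{3s}{w}\right)^{3s/2}
\leq\sum_{s\geq1}\bigl(O(d^{-1/10})\bigr)^s<1.\qedhere
\]
\end{proof}

Index the rows of $M_0$ by $\Sigma$, and identify $V$ with any set of $n$ squares. Define a matrix $M$ with rows indexed by $V$ and a block of $w$ columns for each horizontal side. The row of $(g,a,b)$ contains row $b$ of $M_0$ in the blocks of its two horizontal sides, and is zero elsewhere. Let $P$ be the column space of $M$. For large $d$,
\[
\dim P\leq2d|\Gamma|w\leq6nw/d\leq\varepsilon n.
\]
Every column of $M$ has at most $d$ nonzero entries. Also, \emph{every small set of rows of $M$ is independent}. Indeed, the squares on a horizontal side have distinct values of $b$, so by Lemmas~\ref{light} and~\ref{inner} a nonempty small set of rows has a nonzero sum in some block.

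We take $c$ large enough that every set of $dk$ squares is small, and $2d^2k\leq\varepsilon n$.

\begin{lemma}\label{selection}
There is a family of matrices $Q_X$, indexed by the $k$-subsets $X\subseteq V$ and of cost $O(nd^{-1/10}\log d)$, with the following property. For some bijection $\iota_X:I\to X$, row $i$ of $Q_X$ is row $\iota_X(i)$ of $M$ for every $i\in I$.
\end{lemma}

\begin{proof}
Give each vertical side $\tau$ \emph{slots}. By Lemma~\ref{light}, some vertical side belongs to between $1$ and $\tau$ members of $X$. Place those squares in distinct slots of that side, remove them, and repeat. No side is chosen twice, so every member of $X$ receives its own slot on one of its vertical sides.

For each corner, define a matrix whose rows are the $d\tau$ slots on the vertical sides at that corner, and whose columns are the $dw$ columns of $M$ belonging to the horizontal sides at that corner. An empty slot has a zero row. If a slot holds $(g,a,b)$, then exactly one horizontal side of that square meets the corner. Put row $b$ of $M_0$ in the block of this side, and zeros elsewhere.

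By part 1 of Lemma~\ref{routing}, the matrices that arise at one corner have cost $O(dw\log d)$. Extend the $4|\Gamma|$ corner matrices by zeros and add them. The slot of a square $v\in X$ receives one contribution from each end of its vertical side, and together these make up row $v$ of $M$. Finally, use part 2 of Lemma~\ref{routing} to send the occupied slots bijectively to $I$. The total cost is
\[
O(|\Gamma|dw\log d)+O(|\Gamma|d\tau)=O(nd^{-1/10}\log d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{interpolation}]
The rows of $Q_X$ are independent, so some $k$ of its columns form an invertible matrix. Let $S_X$ be a bijection from $I$ to these columns, taken from the family in part 2 of Lemma~\ref{routing}. The matrices $S_X$ have cost $O(nw/d)$. Put
\[
W_X=MS_X(Q_XS_X)^{-1}.
\]
Row $\iota_X(i)$ of $W_X$ is the $i$th unit vector. By Lemma~\ref{rules}, the matrices $W_X$ have cost $O(nd^{-1/10}\log d)$, which is at most $\varepsilon n$ for large $d$.

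Let $D\supseteq X$ index the nonzero rows of $W_X$. Only $k$ columns of $M$ were used, so $|D|\leq dk$ and $D$ is small. Choose $|D|$ columns of $M$ whose restrictions to $D$ form a basis of $\F^D$. Let column $i$ of $W'_X$ be the combination of these columns that is $1$ at $\iota_X(i)$ and $0$ on the rest of $D$. Then $W'_X$ has at most $d^2k$ nonzero rows, none of them in $D\setminus X$. Properties 1 and 2 follow.
\end{proof}

\section{Simulated switches}\label{sec:simulation}

\begin{definition}
Let $r$ be a positive integer. An \emph{$r$-simulation} of a set $R$ on a set $V$ is a pair of mutually orthogonal subspaces $E,E'\subseteq\F^R\times\F^V$ with the following property. For each $J\subseteq R$ there is a set $K\subseteq V$ such that, whenever $D\subseteq V$ and $|D|\leq r$:
\begin{enumerate}
\item Every $t\in\F^R$ supported in $J$ extends to some $(t,\ell)\in E$ with $\ell$ supported in $K\setminus D$.
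\item Every $t'\in\F^R$ supported in $R\setminus J$ extends to some $(t',\ell')\in E'$ with $\ell'$ supported in $V\setminus(K\cup D)$.
\end{enumerate}
\end{definition}

Thus the choice of $K$ has the effect of setting the switches according to $J$, without using any element of $D$.

\subsection{Simulations from function fields}

The tower of Garcia and Stichtenoth~\cite{GS} provides, for each $j\geq1$, a function field over $GF(64)$ of genus at most $8^j$, with a rational place $\infty$ and at least $7\cdot8^j$ other rational places.

\begin{lemma}\label{simulation}
If $|R|\leq r$ and $|V|\geq2^{14}r$, then there is an $r$-simulation of $R$ on $V$.
\end{lemma}

\begin{proof}
Choose $j$ with $3r\leq8^j<24r$. Let $\gamma$ be the genus of the corresponding function field, and put $\Delta=2\gamma+2r$. Identify $R$ with a set of rational places other than $\infty$, and choose a set $\mathcal Q$ of $2\Delta+r+1$ further such places. This is possible because $4\gamma+6r+1\leq7\cdot8^j$.

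Let $\mathcal L$ consist of the functions with a pole of order at most $\Delta$ at $\infty$, and no other pole. By the Riemann--Roch theorem, a function in $\mathcal L$ may be given arbitrary values at any $2r$ rational places other than $\infty$.

Let $\Omega$ be the set of pairs $(Q,\lambda)$, where $Q\in\mathcal Q$ and $\lambda:GF(64)\to\F$ is a nonzero $\F$-linear map. A function $\varphi\in\mathcal L$ whose values on $R$ lie in $\F$ determines a vector in $\F^{R\cup\Omega}$: use the values of $\varphi$ on $R$, and $\lambda(\varphi(Q))$ at $(Q,\lambda)$. These vectors form a subspace $\mathcal F$. Let $\mathcal S$ be the span of the coordinatewise products $fg$ with $f,g\in\mathcal F$.

We claim that if $D_0\subseteq\Omega$ and $|D_0|\leq r$, then \emph{each of $\mathcal F$ and $\mathcal S^\perp$ contains a vector that has any prescribed values on $R$ and vanishes on $D_0$}. For $\mathcal F$ this follows by interpolation. For $\mathcal S^\perp$ it is enough, by~\eqref{duality}, to show that every $p\in\mathcal S$ supported in $R\cup D_0$ vanishes on $R$.

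Write $p=\sum_if_ig_i$, where $f_i$ and $g_i$ come from functions $\varphi_i$ and $\psi_i$, and put $\rho=\sum_i\varphi_i\psi_i$. The symmetric $\F$-bilinear forms on $GF(64)$ are spanned by the forms $\lambda\otimes\lambda$, because
\[
\lambda\otimes\lambda'+\lambda'\otimes\lambda
=(\lambda+\lambda')\otimes(\lambda+\lambda')+\lambda\otimes\lambda+\lambda'\otimes\lambda'.
\]
Each binary coordinate of multiplication in $GF(64)$ is a symmetric bilinear form. Hence $\rho(Q)=0$ whenever $p$ vanishes at all the pairs $(Q,\lambda)$. This happens for at least $2\Delta+1$ places $Q$. The only possible pole of $\rho$ has order at most $2\Delta$, so $\rho=0$. Since $p$ and $\rho$ agree on $R$, the claim follows.

We have $2|\Omega|\leq126\cdot102r<2^{14}r$. Extra coordinates of $V$ may be left zero, so we may assume $V=\Omega\times\{1,2\}$. Define
\[
E=\{(p|_R,\ p|_\Omega,\ (p+f)|_\Omega)\mid p\in\mathcal S,\ f\in\mathcal F\}
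\qquad\text{and}\qquad E'=E^\perp.
\]
Given $J$, choose $g\in\mathcal F$ whose restriction to $R$ is the indicator vector of $J$, and put
\[
K=\{(\omega,1)\mid g(\omega)=1\}\cup\{(\omega,2)\mid g(\omega)=0\}.
\]
Given $D$, let $D_0$ be its projection to $\Omega$.

If $t$ is supported in $J$, choose $f\in\mathcal F$ equal to $t$ on $R$ and to $0$ on $D_0$. Taking $p=fg$ gives the vector
\[
(t,\ fg|_\Omega,\ f(1+g)|_\Omega)\in E,
\]
whose part on $V$ is supported in $K\setminus D$.

If $t'$ is supported in $R\setminus J$, choose $h\in\mathcal S^\perp$ equal to $t'$ on $R$ and to $0$ on $D_0$. Consider
\[
(t',\ h(1+g)|_\Omega,\ hg|_\Omega).
\]
Its part on $V$ is supported outside $K\cup D$. Its dot product with a general vector of $E$ is
\[
\sum_Rhp+\sum_\Omega hp+\sum_\Omega hgf.
\]
The first two sums cancel because $p\in\mathcal S$. The third equals $\sum_Rhgf$ because $gf\in\mathcal S$, and this is zero because $hg$ vanishes on $R$. So the vector belongs to $E'$.
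\end{proof}

\subsection{Simulations orthogonal to a subspace}

We must keep the simulation from interfering with the vectors of Section~\ref{sec:interpolation}. The next result does this for any subspace of small dimension.

\begin{proposition}\label{orthogonal}
Suppose $|R|\leq r$ and $|V|\geq2^{25}r$, and let $P\subseteq\F^V$ be a subspace of dimension at most $r$. Then there is an $r$-simulation $E,E'$ of $R$ on $V$ with $E,E'\subseteq\F^R\times P^\perp$.
\end{proposition}

\begin{proof}
Assign the elements of $V$ uniformly and independently to three sets $V_0,V_1,V_2$. By the Chernoff bound, a given set of $s$ elements has at most $s/6$ members in $V_j$ with probability at most $e^{-s/24}$. As
\[
2\cdot2^re^{-2r}+e^{-|V|/24}<1,
\]
we can choose the partition so that $|V_0|\geq|V|/6$, and every vector of $P$ with at least $48r$ nonzero entries has more than $r$ of them in each of $V_1$ and $V_2$.

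Since $|V_0|\geq2^{14}\cdot193r$, Lemma~\ref{simulation} gives a $193r$-simulation $E_0,E'_0$ of $R$ on $V_0$. Regard each $\F^{V_j}$ as a subspace of $\F^V$, and put
\begin{align*}
E&=\{(t,\ell+\alpha)\mid(t,\ell)\in E_0,\ \alpha\in\F^{V_1},\ \ell+\alpha\in P^\perp\},\\
E'&=\{(t,\ell+\alpha)\mid(t,\ell)\in E'_0,\ \alpha\in\F^{V_2},\ \ell+\alpha\in P^\perp\}.
\end{align*}
These subspaces are mutually orthogonal. If $E_0,E'_0$ associate $K_0\subseteq V_0$ with $J$, put $K=K_0\cup V_1$.

Now let $|D|\leq r$. For $j\in\{1,2\}$, let $P_j$ consist of the vectors of $P$ that vanish on $V_j\setminus D$. Each of them has fewer than $48r$ nonzero entries. The union of the supports in a binary subspace is twice as large as the average support. Hence the union $D^+$ of $D$ with all supports in $P_1$ and $P_2$ has at most $193r$ elements.

Suppose $\ell$ is supported in $V_0\setminus D^+$. The functional $y\mapsto\ell\cdot y$ on $P$ vanishes on $P_j$, so it factors through restriction to $V_j\setminus D$. That is, $\ell+\alpha\in P^\perp$ for some $\alpha$ supported in $V_j\setminus D$. To extend a given $t$ or $t'$, first extend it in $E_0$ or $E'_0$ while avoiding $D^+\cap V_0$. Then add such a vector $\alpha$, with $j=1$ or $j=2$ respectively. The results have the required supports.
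\end{proof}

\section{A linking theorem}\label{sec:linking}

\begin{theorem}\label{linking}
There is a constant $C_0$ with the following property. Let $|I|=k\geq1$, let $\Pi$ be a family of permutations of $I$ of cost $s$, and let $|V|=n\geq C_0(k+s)$. Then there are a subspace $Z\subseteq\F^I\times\F^V$ and bijections $\iota_X:I\to X$, one for each $k$-subset $X\subseteq V$, such that whenever $\theta=\iota_X\pi$ with $\pi\in\Pi$, some $B\subseteq V\setminus X$ satisfies
\[
Z[I\cup X;B]=\{(x,\theta x)\mid x\in\F^I\}.
\]
\end{theorem}

In other words, the binary matroid with cycle space $Z$ has a minor on $I\cup X$ that is the direct sum of the two-element circuits $\{i,\theta(i)\}$.

\begin{proof}
Let $\varepsilon=2^{-27}$. Choose $C_0$ so large that Proposition~\ref{interpolation} applies and $\varepsilon n\geq k+s$. Take $P$, $\iota_X$, $W_X$ and $W'_X$ from that proposition, and put $r=\lceil2\varepsilon n\rceil\leq2^{-25}n$. By Lemma~\ref{rules}, some network $N\subseteq\F^I\times\F^V\times\F^R$ with $|R|\leq r$ performs all the matrices $W_X\pi$. Let $E,E'\subseteq\F^R\times P^\perp$ be an $r$-simulation given by Proposition~\ref{orthogonal}. Define
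\begin{align*}
Z&=\{(x,y+\ell)\mid y\in P,\ (x,y,t)\in N\text{ and }(t,\ell)\in E\text{ for some }t\},\\
Z'&=\{(x',y'+\ell')\mid y'\in P,\ (x',y',t')\in N^\perp\text{ and }(t',\ell')\in E'\text{ for some }t'\}.
\end{align*}
As $\ell,\ell'\in P^\perp$, the dot product of two such vectors is
\[
(x\cdot x'+y\cdot y')+\ell\cdot\ell'=t\cdot t'+t\cdot t'=0.
\]
Thus $Z'\subseteq Z^\perp$.

Fix $X$ and $\pi$, and put $U=W_X\pi$ and $U'=W'_X\pi$. Both matrices restrict to $\theta$ on the rows indexed by $X$, and no other row is nonzero in both. Hence
\begin{equation}\label{inverse}
U\tr U'=\mathrm{Id}.
\end{equation}
Let $D_1$ and $D_2$ index the nonzero rows of $U$ and $U'$. Then $D_1\cap D_2=X$, and $D=D_1\cup D_2$ has at most $r$ elements. Choose $J\subseteq R$ with which $N$ performs $U$, and let $K$ be the set that the simulation associates with $J$. Put
\[
B=(K\setminus D)\cup(D_1\setminus X)\qquad\text{and}\qquad B'=V\setminus(X\cup B).
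\]

Let $x\in\F^I$. There is a vector $(x,Ux,t)\in N$ with $t$ supported in $J$, and then a vector $(t,\ell)\in E$ with $\ell$ supported in $K\setminus D$. Since $Ux\in P$, we have $(x,Ux+\ell)\in Z$. This vector is supported in $I\cup X\cup B$, and restricts to $(x,\theta x)$.

Likewise, \eqref{transpose} and~\eqref{inverse} give $(x,U'x,t')\in N^\perp$ with $t'$ supported in $R\setminus J$. Extend $t'$ to $(t',\ell')\in E'$ with $\ell'$ supported outside $K\cup D$. Then $(x,U'x+\ell')\in Z'$ is supported in $I\cup X\cup B'$, and also restricts to $(x,\theta x)$.

So $\{(x,\theta x)\mid x\in\F^I\}$ is contained both in $Z[I\cup X;B]$ and in its orthogonal complement $Z^\perp[I\cup X;B']$. The dimensions of these two spaces sum to $2k$, so both inclusions are equalities.
\end{proof}

\begin{corollary}\label{transfer}
In the situation of Theorem~\ref{linking}, for every graph $G$ on $I$ there is a graph $G^+$ on $V$ that has $\iota_X\pi(G)$ as a vertex-minor for all $X$ and all $\pi\in\Pi$. The same holds for binary matroids and minors.
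\end{corollary}

\begin{proof}
Let
\[
L=\{(u,u')\mid(x,u)\in Z\text{ and }(A(G)x,u')\in Z^\perp\text{ for some }x\in\F^I\}.
\]
This subspace is isotropic, because two of its vectors satisfy
\[
u\cdot\tilde u'+\tilde u\cdot u'=x\cdot A(G)\tilde x+\tilde x\cdot A(G)x=0.
\]
Let $G^+$ be the graph given by Corollary~\ref{witness}. Take $\theta$ and $B$ as in Theorem~\ref{linking}, and put $B'=V\setminus(X\cup B)$. The space $Z[I\cup X;B]$ is its own orthogonal complement, so it equals $Z^\perp[I\cup X;B']$. Hence each $(\theta x,\theta A(G)x)$ extends to some $(u,u')\in L$, with $u$ supported in $X\cup B$ and $u'$ in $X\cup B'$. These are all the vectors of $L(\theta(G))$, so $\theta(G)$ is a vertex-minor of $G^+$.

For a binary matroid with cycle space $\mathcal C\subseteq\F^I$, use the matroid with cycle space
\[
\mathcal C^+=\{u\mid(x,u)\in Z\text{ for some }x\in\mathcal C\}.
\]
Then $\mathcal C^+[X;B]=\theta\mathcal C$.
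\end{proof}

\begin{proof}[Proof of Theorem~\ref{everywhere}]
Let $I=V(G)$. Let $\Pi$ consist of the permutations that are sums of two members of the family in part 2 of Lemma~\ref{routing}, with $O=I$. It has cost $O(m)$. For any $Y,Y'\subseteq I$ of equal size it contains a permutation sending $Y$ to $Y'$, namely the sum of a bijection $Y\to Y'$ and a bijection between the complements.

Take $G^+$ from Corollary~\ref{transfer}. Given $Y$ and $X$, extend $X$ to a set $X^+$ of size $m$, and choose $\pi\in\Pi$ with $\pi(Y)=\iota_{X^+}^{-1}(X)$. Then $\theta=\iota_{X^+}\pi$ maps $Y$ onto $X$, and $\theta(G)$ is a vertex-minor of $G^+$. So is every vertex-minor of $\theta(G)$. The proof for matroids is identical.
\end{proof}

\section{Twins and automorphisms}\label{sec:twins}

Let $H$ be a graph on a set $I$ of size $k$. Two vertices are \emph{twins} if their transposition is an automorphism. This divides $I$ into twin classes $I_1,\ldots,I_q$, of sizes $k_1,\ldots,k_q$, and every permutation that preserves each class is an automorphism. Put
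\[
\eta=\sum_{i=1}^qk_i\log(k/k_i).
\]

\begin{lemma}\label{classes}
There is a family $\Pi$ of permutations of $I$, of cost $O(k+\eta)$, such that for every permutation $\sigma$ of $I$ some $\pi\in\Pi$ has $\pi(I_i)=\sigma(I_i)$ for all $i$.
\end{lemma}

\begin{proof}
By Kraft's inequality, the classes can be made the leaves of a binary tree in which $I_i$ has depth at most $\lceil\log(k/k_i)\rceil$. We may suppress nodes with one child. If there is only one class, use the identity.

Otherwise the root divides $I$ into two sets $I'$ and $I''$. As in the preceding proof, a family of cost $O(k)$ contains, for each $\sigma$, a permutation $\pi_0$ with $\pi_0(I')=\sigma(I')$. Then $\pi_0^{-1}\sigma$ preserves $I'$ and $I''$. Treat its two restrictions recursively, obtaining $\pi'$ and $\pi''$, and let $\pi=\pi_0(\pi'\oplus\pi'')$. Each vertex contributes $O(1)$ to the cost for each ancestor of its class, so the total is $O(k+\eta)$.
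\end{proof}

\begin{lemma}\label{entropy}
$\log(k!/|\Aut H|)\geq\eta/2-k\log e$.
\end{lemma}

\begin{proof}
Let $c_s\leq k/s$ be the number of classes of size $s$. Let $\Lambda$ be the group of automorphisms that fix every vertex in a class of size at least $2$. By considering the action of $\Aut H$ on those classes, we see that
\[
|\Aut H|\leq|\Lambda|\cdot\prod_{s\geq2}c_s!\cdot\prod_ik_i!.
\]
The group $\Lambda$ acts faithfully on the $c_1$ remaining vertices. It contains no $3$-cycle, for the vertices of a $3$-cycle in $\Aut H$ are twins.

We now use an argument of Bochert~\cite{Bo}. Let $S$ be a smallest subset of these $c_1$ vertices whose pointwise stabilizer in $\Lambda$ is trivial. Suppose $|S|>c_1/2$. The complement of $S$ is then smaller than $S$, so some nonidentity $\alpha\in\Lambda$ moves only vertices of $S$. Let $v$ be one of them. Some nonidentity $\beta\in\Lambda$ fixes $S\setminus\{v\}$ pointwise, and $\beta$ must move $v$. As $v$ is the only vertex moved by both, the commutator of $\alpha$ and $\beta$ is a $3$-cycle. This contradiction shows that $|S|\leq c_1/2$, so $|\Lambda|\leq k^{c_1/2}$.

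It follows that
\[
\log|\Lambda|+\sum_{s\geq2}\log c_s!
\leq\frac{c_1}{2}\log k+\sum_{s\geq2}c_s\log(k/s)\leq\frac\eta2.
\]
On the other hand, $k!\geq(k/e)^k$ and $k_i!\leq k_i^{k_i}$ give $\log(k!/\prod_ik_i!)\geq\eta-k\log e$. Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hosts}]
Suppose $H$ has a host of order $n$. All $k!/|\Aut H|$ copies of $H$ on a fixed set of $k$ vertices are vertex-minors of the host. In Theorem~\ref{bouchet} there are $3^{n-k}$ choices of $T$ and $6^k$ relabelings, and a graph is determined by its isotropic system. Hence $k!/|\Aut H|\leq6^n$. As $k\leq n$, we conclude that $\mu(H)\leq4n$.

For the upper bound, take $\Pi$ from Lemma~\ref{classes}. Its cost is $O(\mu(H))$ by Lemma~\ref{entropy}. So if $C$ is large enough, Corollary~\ref{transfer} gives a graph $H^+$ of any order $n\geq C\mu(H)$. Let $\theta:I\to V(H^+)$ be an injection with image $X$. Choose $\pi\in\Pi$ so that each twin class has the same image under $\pi$ as under $\iota_X^{-1}\theta$. Then $\iota_X\pi$ and $\theta$ differ by an automorphism of $H$. Therefore $\theta(H)=\iota_X\pi(H)$ is a vertex-minor of $H^+$.
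\end{proof}

\section{Sparse graphs}\label{sec:sparse}

Theorem~\ref{everywhere} reduces the construction of a common host for a family of graphs to a problem about one fixed vertex set. Theorem~\ref{sparse} is an instance.

\begin{proof}[Proof of Theorem~\ref{sparse}]
Let $|I|=k$, and let $H$ be a graph on $I$ with at most $k$ edges. Assign the edges to distinct rows of two $I\times I$ matrices. In the row of an edge, let $U_1$ mark one end and $U_2$ the other; all other entries are zero. Then $U=U_1\tr U_2$ satisfies $U+U\tr=A(H)$. By Lemmas~\ref{rules} and~\ref{routing}, one network $N$, with a set $R$ of $O(k\log k)$ switches, performs all these matrices $U$.

Consider the subspace of $\F^{I\cup R}\times\F^{I\cup R}$ given by
\[
L=\{((x,t),(y+x',t'))\mid(x,y,t)\in N,\ (x',x,t')\in N^\perp\}.
\]
For two vectors of $L$, orthogonality of $N$ and $N^\perp$ gives
\[
x\cdot\tilde x'+y\cdot\tilde x+t\cdot\tilde t'=0
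\qquad\text{and}\qquad
\tilde x\cdot x'+\tilde y\cdot x+\tilde t\cdot t'=0.
\]
The sum of these equations says that $L$ is isotropic. Let $G$ be the graph given by Corollary~\ref{witness}.

Suppose $N$ performs $U$ with the set $J$. For each $x$ we may take $y=Ux$ and $x'=U\tr x$, with $t$ supported in $J$ and $t'$ in $R\setminus J$. The resulting vector of $L$ restricts to $(x,A(H)x)$. Thus $G$ has order $O(k\log k)$, and every graph on $I$ with at most $k$ edges is a vertex-minor of $G$.

Apply Theorem~\ref{everywhere} to $G$, with $Y=I$. Every graph with at most $k$ edges, on any $k$ vertices of $G^+$, is then a vertex-minor of $G^+$. Graphs with fewer vertices are obtained from these by deleting isolated vertices.
\end{proof}

\end{document}
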